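\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\setcitestyle{authoryear,open={(},close={)}}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\ddr}{\mathrm{d}}
\newcommand{\crm}{\tilde\mu}
\newcommand{\CRM}{\mathrm{CRM}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\law}{\mathcal{L}}
\newcommand{\s}{_{\mathcal{S}}}
\newcommand{\bl}{\mathrm{BL}}
\newcommand{\ad}{\mathrm{AD}}
\newcommand{\wbl}{\mathcal{W}_{\mathrm{BL}}}
\newcommand{\wad}{\mathcal{W}_{\mathrm{AD}}}
\newcommand{\dt}{d_{\mathrm{t}}}
\newcommand{\Wt}{\mathcal{W}_{\dt}}

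\title{A Short Proof of the Merging Rate of Opinions\\
for Generalized Gamma Random Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The normalized generalized gamma process extends the Dirichlet process by a discount parameter $\sigma$. Catalano and Lavenant proved that, after $n$ observations taking $k=o(n)$ distinct values, an optimal transport distance between the two posteriors has exact order $\max(n^{-1/(1+\sigma)},k/n)$. We give a short and elementary proof of this theorem. The distance is bounded above by exhibiting a common part of the two posterior L\'evy intensities, and below by evaluating a Laplace transform at two points. Both bounds involve a single latent variable, whose size is found by one integration by parts. The argument needs no asymptotic expansion and no distinction between growth regimes of $k$. It gives the rate for all $1\le k\le n$, with constants independent of the data.
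\end{abstract}

\section{Introduction}

Many Bayesian nonparametric models describe observations in a Polish space $\X$ by normalizing a completely random measure (CRM) $\crm$, that is,
\begin{equation}
\label{eq:model}
X_1,\dots,X_n \mid \crm \ \stackrel{\mathrm{iid}}{\sim}\ \frac{\crm}{\crm(\X)};
\end{equation}
see \citet{Regazzini2003}. A gamma CRM leads to the Dirichlet process \citep{Ferguson1973}, and a generalized gamma CRM with discount $\sigma\in(0,1)$ leads to the normalized generalized gamma process \citep{Lijoi2007}. To judge how much this choice matters, one can ask how fast the two posteriors approach each other when they are fed the same data.

\citet{CL}, henceforth CL, built two optimal transport distances for this purpose: $\wbl$ acts on laws of random measures, and $\wad$ on laws of their L\'evy intensities. Their main result on merging (CL, Theorem~19) concerns an arbitrary sequence of data whose first $n$ terms take $k=o(n)$ distinct values. It states that the two posteriors, suitably scaled, satisfy
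\begin{equation}
\label{eq:intro}
\wad\asymp\max\big(n^{-1/(1+\sigma)},k/n\big),\qquad
\wbl\lesssim\max\big(n^{-1/(1+\sigma)},k/n\big).
\end{equation}

We give a simpler proof of \eqref{eq:intro}, which also removes the restriction on $k$ (Theorem~\ref{th:main}). The generalized gamma posterior is a CRM conditionally on a scalar latent variable $T$. Our first step is to show that, up to constants, $\wad$ lies between the expectations of
\[
\frac{T}{n+T}\qquad\text{and}\qquad\frac{T+\sigma k}{n+T}.
\]
The second ratio is the mean mass left in each posterior once an explicit common part is removed, and it bounds $\wbl$ as well. Our second step is an integration by parts. It gives $\E((T-r)^2)\le\sigma\E(T)$ for a deterministic $r$ of order $\max(n^{\sigma/(1+\sigma)},k)$. Hence $T$ has the size of $r$, and \eqref{eq:intro} follows.

Apart from textbook facts, we rely only on the posterior representation of \citet{James2009}, which specifies the version of the posterior that the theorem is about. No result of CL is assumed.

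\medskip

{\bfseries Relation to previous work.} We first compare our argument with the original one, and then indicate where our tools come from.

\smallskip
\noindent\emph{Merging of opinions.}
The subject goes back to \citet{BlackwellDubins1962}. The only earlier proof of \eqref{eq:intro} that we know is that of CL. They extend Laplace's method to log-concave densities with several scales, and check its hypotheses in three regimes of $k$ (their Theorem~18). They expand the distance between two gamma L\'evy measures by locating the crossings of incomplete gamma functions (their Proposition~14). They then split $\wad$ into three terms and study the asymptotics of each. The bound on $\wbl$ comes from a general comparison with $\wad$, proved by coupling inverse tail integrals (their Theorems~4 and~6). These steps give information of independent interest, but we need none of them. We do take from CL the definitions, the computation of the scaled posterior in Lemma~\ref{lem:posterior}, the choice of $T$ as the variable to study, and the observation that the lower bound comes from the jumps located away from the data.

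\smallskip
\noindent\emph{Couplings of Poisson processes.}
Letting two Poisson processes share the common part of their intensities is a standard coupling. Bounds on transport distances between Poisson processes by the total variation between their intensities appear in \citet{DJS2010} and \citet{DST2016}. The $\wbl$ half of Lemma~\ref{lem:upper} is a version in which each point is weighted by its jump.

\smallskip
\noindent\emph{The latent variable.}
Integrals against its density are analyzed asymptotically by \citet{Arbel2017} for data drawn from the model, and by \citet{ZhangHu2022} for i.i.d.\ data. Our integration by parts is a Stein-type identity, close to the one for the gamma distribution \citep{DiaconisZabell1991}. Combining such an identity with monotonicity is the familiar way to bound the second moment of a strongly log-concave law around its mode; for that bound see, e.g., \citet{DurmusMoulines2019}.

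\medskip

{\bfseries Structure of the paper.} Section~\ref{sec:distances} recalls the distances and gives one upper and one lower bound. Section~\ref{sec:merging} applies them, first to two Dirichlet processes as an illustration, and then to \eqref{eq:intro}. The proofs are collected at the end, section by section.

\medskip

{\bfseries Notations.} Random measures and random intensities carry a tilde. The total variation norm of a finite signed measure $\eta$ is $\|\eta\|=\sup_{|f|\le1}\int f\,\ddr\eta$. We write $a\lesssim b$ if $a\le cb$ for a constant $c$ that depends neither on $n$ nor on the data, and $a\asymp b$ if also $b\lesssim a$.

\section{Distances between completely random measures}
\label{sec:distances}

\subsection{Random measures and L\'evy intensities}

Let $d$ be the metric of $\X$ and let $\dt=\min(d,2)$. For a cost $D$, the Wasserstein distance $\W_D$ between two laws is the infimum of $\E(D(Y^1,Y^2))$ over their couplings $(Y^1,Y^2)$. The distance $\wbl$ between laws of random finite measures corresponds to the cost
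\[
\bl(\mu^1,\mu^2)=\sup\Big\{\int f\,\ddr(\mu^1-\mu^2)\ :\ |f|\le1,\ f\text{ is $1$-Lipschitz}\Big\}\ \le\ \|\mu^1-\mu^2\|.
\]

We write $\crm\sim\CRM(\nu)$ if $\crm$ is distributed as $\int s\,\delta_x\,\ddr\tilde{\mathcal N}(s,x)$, where $\tilde{\mathcal N}$ is a Poisson random measure on $(0,+\infty)\times\X$ with intensity $\nu$. Intensities add when independent CRMs are added, and $\E(\crm(\X))$ equals $M_1(\nu)=\int s\,\ddr\nu(s,x)$; see \citet{Kingman1993}. A Cox CRM is a random measure with $\crm\mid\tilde\nu\sim\CRM(\tilde\nu)$ for a random intensity $\tilde\nu$. Its scaled version is $\crm\s=\crm/M_1(\tilde\nu)$, whose random intensity we denote by $\tilde\nu\s$.

An intensity is \emph{scaled} if $M_1(\nu)=1$. Disintegrating the probability $s\,\ddr\nu(s,x)$ then gives the canonical decomposition
\[
\ddr\nu(s,x)=\ddr\rho_x(s)\,\ddr P(x),\qquad P(\X)=1,\qquad\int s\,\ddr\rho_x(s)=1.
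\]
The intensity is \emph{homogeneous} if $\rho_x$ does not depend on $x$. Throughout the paper the measures $\rho_x$ have Lebesgue densities, jointly measurable in $(s,x)$, which we denote by the same symbol.

\begin{definition}[CL]
For scaled intensities $\ddr\nu^i=\ddr\rho^i_x\,\ddr P^i$ in canonical form, the adapted extended Wasserstein distance is
\[
\ad(\nu^1,\nu^2)=\inf\,\E\big(\dt(X,Y)+\W_*(\rho^1_X,\rho^2_Y)\big),
\]
where $(X,Y)$ ranges over the couplings of $P^1$ and $P^2$, and
\[
\W_*(\rho^1,\rho^2)=\int_0^{+\infty}\big|\rho^1((t,+\infty))-\rho^2((t,+\infty))\big|\,\ddr t .
\]
The Wasserstein distance with cost $\ad$ is denoted by $\wad$.
\end{definition}

In all our applications $\nu^2=\rho^2\otimes P^2$ is homogeneous and deterministic. Then the term $\W_*$ does not depend on $Y$, and a random $\tilde\nu^1$ has only one coupling with $\nu^2$. The definitions thus reduce to
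\begin{equation}
\label{eq:split}
\begin{gathered}
\ad(\nu^1,\nu^2)=\Wt(P^1,P^2)+\int\W_*(\rho^1_x,\rho^2)\,\ddr P^1(x),\\
\wad(\law(\tilde\nu^1),\law(\nu^2))=\E\big(\ad(\tilde\nu^1,\nu^2)\big).
\end{gathered}
\end{equation}

\subsection{An upper and a lower bound}

Both distances are small as soon as the intensities have a large common part.

\begin{lemma}
\label{lem:upper}
Let $\crm^1\mid\tilde\nu^1\sim\CRM(\tilde\nu^1)$ and $\crm^2\sim\CRM(\nu^2)$, where both intensities are scaled and $\nu^2$ is homogeneous and deterministic. Let $\tilde\nu^0$ be a random intensity with $\tilde\nu^0\le\tilde\nu^1$ and $\tilde\nu^0\le\nu^2$ a.s., and set $\varepsilon=1-\E(M_1(\tilde\nu^0))$. Then
\[
\wbl(\law(\crm^1),\law(\crm^2))\le2\varepsilon,\qquad
\wad(\law(\tilde\nu^1),\law(\nu^2))\le6\varepsilon.
\]
\end{lemma}

For $\sigma\in[0,1)$ and $a>0$, consider the generalized gamma jump density with unit first moment,
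\[
\rho_{\sigma,a}(s)=\frac{a^{1-\sigma}}{\Gamma(1-\sigma)}\,\frac{e^{-as}}{s^{1+\sigma}}.
\]
The gamma case is $\sigma=0$. The next lemma shows that no choice of the rates can compensate for a positive discount.

\begin{lemma}
\label{lem:lower}
For $\sigma\in[0,1)$ and $a,b,\lambda>0$,
\begin{equation}
\label{eq:laplace}
\W_*(\rho_{\sigma,a},\rho_{0,b})\ge\bigg|\Big(\frac{a}{a+\lambda}\Big)^{1-\sigma}-\frac{b}{b+\lambda}\bigg|.
\end{equation}
If $\sigma>0$, there is $\kappa_\sigma>0$ such that $\W_*(\rho_{\sigma,a},\rho_{0,b})\ge\kappa_\sigma$ for all $a,b>0$.
\end{lemma}

\section{Merging rates of the posteriors}
\label{sec:merging}

Fix any points $x_1,\dots,x_n\in\X$, with $n\ge1$. Let $x_1^*,\dots,x_k^*$ be their distinct values and $n_1,\dots,n_k$ the multiplicities. As in CL, the base probabilities of the priors are non-atomic, and the posterior always means the following version.

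\begin{theorem}[{\citealp[Theorem 1]{James2009}}]
\label{th:jlp}
In model \eqref{eq:model}, let $\crm\sim\CRM(\rho\otimes P_0)$, where $P_0$ is a non-atomic probability, $\rho$ has infinite mass and $\int\min(1,s)\rho(s)\,\ddr s<+\infty$. Let $U>0$ have density proportional to
\[
u^{n-1}\exp\Big(-\int_0^{+\infty}(1-e^{-us})\rho(s)\,\ddr s\Big)\prod_{i=1}^k\int_0^{+\infty}s^{n_i}e^{-us}\rho(s)\,\ddr s.
\]
Given $U$, take independently a CRM $\crm_U$ with intensity $e^{-Us}\rho(s)\,\ddr s\,\ddr P_0(x)$ and jumps $J_1,\dots,J_k$ with densities proportional to $s^{n_i}e^{-Us}\rho(s)$. Then the law of $\crm^*=\crm_U+\sum_{i=1}^kJ_i\delta_{x_i^*}$ is a version of the posterior of $\crm$ given $x_1,\dots,x_n$.
\end{theorem}

The generalized gamma CRM with parameters $(\alpha,\sigma,P_0)$, where $\alpha>0$, has intensity $\alpha\rho_{\sigma,1}\otimes P_0$. For $\sigma=0$ it is the gamma CRM with parameters $(\alpha,P_0)$. Substituting into Theorem~\ref{th:jlp} gives the following formulas (cf.\ CL, Lemma~12 and Proposition~16).

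\begin{lemma}
\label{lem:posterior}
For the prior with parameters $(\alpha,\sigma,P_0)$, $\sigma\in[0,1)$, set $T=\alpha(1+U)^\sigma$ and $C=n+T-\sigma k$. Then $\crm^*$ is a Cox CRM, and its scaled version has intensity
\begin{equation}
\label{eq:posterior}
\tilde\nu^*\s=\frac TC\,\rho_{\sigma,C}\otimes P_0+\frac{e^{-Cs}}{s}\,\ddr s\otimes\sum_{i=1}^k(n_i-\sigma)\delta_{x_i^*}.
\end{equation}
If $\sigma=0$, this is the deterministic and homogeneous intensity
\begin{equation}
\label{eq:posterior_dp}
\nu^*\s=\frac{e^{-(n+\alpha)s}}{s}\,\ddr s\otimes\Big(\alpha P_0+\sum_{i=1}^kn_i\delta_{x_i^*}\Big),
\end{equation}
whose canonical jump density is $\rho_{0,n+\alpha}$. If $\sigma>0$, the density of $U$ is
\begin{equation}
\label{eq:density}
f(u)\propto u^{n-1}(1+u)^{\sigma k-n}e^{-\alpha(1+u)^\sigma/\sigma}.
\end{equation}
\end{lemma}

\subsection{Dirichlet process}

For two gamma priors the latent variable disappears, and Lemmas~\ref{lem:upper} and~\ref{lem:lower} directly give the rate in Theorem~15 of CL. This case is not used in the sequel.

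\begin{proposition}
\label{prop:dp}
Let $\crm^1,\crm^2$ be gamma CRMs with parameters $(\alpha_1,P_0^1)\ne(\alpha_2,P_0^2)$. Then $\ad(\nu^{1*}\s,\nu^{2*}\s)\asymp1/n$ and $\wbl(\law(\crm^{1*}\s),\law(\crm^{2*}\s))\lesssim1/n$.
\end{proposition}

\subsection{Normalized generalized gamma process}

From now on $\crm^1$ is a generalized gamma CRM with parameters $(\alpha,\sigma,P_0)$, $\sigma\in(0,1)$, and $\crm^2$ is a gamma CRM with parameters $(\alpha,P_0)$. The variables $U$, $T$ and $C$ refer to $\crm^1$.

The exponential rates $C$ and $n+\alpha$ in \eqref{eq:posterior} and \eqref{eq:posterior_dp} are both at most $n+T$. This produces a common part of the two intensities, and reduces the problem to a question about $T$.

\begin{proposition}
\label{prop:sandwich}
Let $\varepsilon=\E\big((T+\sigma k)/(n+T)\big)$. Then
\[
\kappa_\sigma\,\E\Big(\frac{T}{n+T}\Big)\le\wad(\law(\tilde\nu^{1*}\s),\law(\nu^{2*}\s))\le6\varepsilon,
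\qquad
\wbl(\law(\crm^{1*}\s),\law(\crm^{2*}\s))\le2\varepsilon.
\]
\end{proposition}

The next estimate locates $T$ for all values of $k$ at once.

\begin{proposition}
\label{prop:latent}
Let $n\ge2$ and $q=\alpha^{1/(1+\sigma)}(n-1)^{\sigma/(1+\sigma)}$. There is a number $r=r(\alpha,\sigma,n,k)$ such that
\[
\E\big((T-r)^2\big)\le(1+\sqrt r)^2
\qquad\text{and}\qquad
\max(q,\sigma k)\le r\le q+\sigma k+\alpha.
\]
\end{proposition}

Together, the two propositions give the main result. Theorem~19 of CL is the special case in which $n\to+\infty$ with $k=o(n)$.

\begin{theorem}
\label{th:main}
There are constants $0<c\le c'<+\infty$, depending only on $\alpha$ and $\sigma$, such that for every $n\ge1$ and all $x_1,\dots,x_n\in\X$ with $k$ distinct values,
\begin{gather*}
c\,\max\big(n^{-1/(1+\sigma)},k/n\big)\le\wad(\law(\tilde\nu^{1*}\s),\law(\nu^{2*}\s))\le c'\max\big(n^{-1/(1+\sigma)},k/n\big),\\
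\wbl(\law(\crm^{1*}\s),\law(\crm^{2*}\s))\le c'\max\big(n^{-1/(1+\sigma)},k/n\big).
\end{gather*}
\end{theorem}

In particular, along any sequence of data, the opinions merge in $\wad$ if and only if $k/n\to0$. The proof also shows that the last inequality remains true when the cost $\bl$ is replaced by the larger total variation cost.

\begin{remark}
Proposition~\ref{prop:latent} also recovers the phase transition in Theorem~18 of CL, with convergence in $L^2$ rather than $L^1$. Indeed, $r\ge q\to+\infty$, so $T/r\to1$ in $L^2$. The bounds on $r$ give $r/q\to1$ if $k/q\to0$, and $r/(\sigma k)\to1$ if $k/q\to+\infty$. If $k/n^{\sigma/(1+\sigma)}\to\lambda\in(0,+\infty)$, then $r/(\alpha n^{\sigma/(1+\sigma)})$ stays in a compact subset of $(0,+\infty)$. By \eqref{eq:r} below, each of its limit points $\gamma$ solves $\alpha\gamma=\sigma\lambda+\gamma^{-1/\sigma}$, and this equation has a single positive root.
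\end{remark}

\section*{Proofs of Section~\ref{sec:distances}}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Given $(\tilde\nu^0,\tilde\nu^1)$, let $\tilde\xi^0,\tilde\xi^1,\tilde\xi^2$ be independent CRMs with intensities $\tilde\nu^0$, $\tilde\nu^1-\tilde\nu^0$ and $\nu^2-\tilde\nu^0$. Then $\tilde\xi^0+\tilde\xi^i$ has the law of $\crm^i$ for $i=1,2$, so that
\[
\wbl(\law(\crm^1),\law(\crm^2))\le\E\|\tilde\xi^1-\tilde\xi^2\|\le\E\big(\tilde\xi^1(\X)+\tilde\xi^2(\X)\big)=2\varepsilon.
\]

For the second bound, fix a realization $(\nu^0,\nu^1)$ and let $\Delta=\|s\nu^1-s\nu^2\|$, where $s\nu$ stands for the measure $s\,\ddr\nu(s,x)$. The probabilities $s\nu^1$ and $s\nu^2$ both dominate $s\nu^0$, hence $\Delta\le2(1-M_1(\nu^0))$. Their marginals on $\X$ are $P^1$ and $P^2$. A maximal coupling of these marginals has $X\ne Y$ with probability $\|P^1-P^2\|/2$, and $\dt\le2$, so
\[
\Wt(P^1,P^2)\le\|P^1-P^2\|\le\Delta.
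\]
Next, Fubini's theorem gives $\W_*(\rho^1_x,\rho^2)\le\int s\,|\rho^1_x(s)-\rho^2(s)|\,\ddr s$. Therefore
\[
\int\W_*(\rho^1_x,\rho^2)\,\ddr P^1(x)\le\|s\nu^1-s\rho^2\otimes P^1\|\le\Delta+\|s\rho^2\otimes(P^2-P^1)\|\le2\Delta,
\]
because $s\rho^2$ is a probability. By \eqref{eq:split}, $\ad(\nu^1,\nu^2)\le3\Delta\le6(1-M_1(\nu^0))$. Taking expectations completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
The function $\varphi(s)=se^{-\lambda s}$ satisfies $\varphi(0)=0$ and $|\varphi'|\le1$ on $(0,+\infty)$. For $\rho$ with finite first moment, Fubini's theorem gives $\int\varphi\,\ddr\rho=\int_0^{+\infty}\varphi'(t)\rho((t,+\infty))\,\ddr t$. Thus $|\int\varphi\,\ddr\rho^1-\int\varphi\,\ddr\rho^2|\le\W_*(\rho^1,\rho^2)$. Since $\int\varphi\,\ddr\rho_{\sigma,a}=(a/(a+\lambda))^{1-\sigma}$, we obtain \eqref{eq:laplace}.

Now let $\sigma>0$. Write $w=\W_*(\rho_{\sigma,a},\rho_{0,b})$, $p=2^{\sigma-1}\in(1/2,1)$, $y=b/(a+b)$ and $h(z)=z/(3-2z)$. The choices $\lambda=a$ and $\lambda=3a$ in \eqref{eq:laplace} read $|p-y|\le w$ and $|p^2-h(y)|\le w$. As $h$ is $3$-Lipschitz on $[0,1]$,
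\[
4w\ge p^2-h(p)=\frac{p(1-p)(2p-1)}{3-2p}>0.
\]
We may therefore take $\kappa_\sigma=(p^2-h(p))/4$.
\end{proof}

\section*{Proofs of Section~\ref{sec:merging}}

\begin{proof}[Proof of Lemma~\ref{lem:posterior}]
Apply Theorem~\ref{th:jlp} with $\rho=\alpha\rho_{\sigma,1}$. Given $U$, the jump $J_i$ has a gamma law with shape $n_i-\sigma$ and rate $1+U$, whose L\'evy density is $(n_i-\sigma)s^{-1}e^{-(1+U)s}$. Hence $\crm^*$ is conditionally a CRM with intensity
\[
\frac{\alpha\,e^{-(1+U)s}}{\Gamma(1-\sigma)s^{1+\sigma}}\,\ddr s\otimes P_0+\frac{e^{-(1+U)s}}{s}\,\ddr s\otimes\sum_{i=1}^k(n_i-\sigma)\delta_{x_i^*}.
\]
Its first moment is $M=(T+n-\sigma k)/(1+U)=C/(1+U)$. Dividing all jumps by $M$ turns a jump density $\rho(s)$ into $M\rho(Ms)$, which gives \eqref{eq:posterior}. For $\sigma=0$ we have $T=\alpha$ and $C=n+\alpha$, whence \eqref{eq:posterior_dp}. For $\sigma>0$, the integrals in the density of $U$ equal $\alpha((1+u)^\sigma-1)/\sigma$ and constant multiples of $(1+u)^{\sigma-n_i}$, whence \eqref{eq:density}.
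\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dp}]
Assume $\alpha_1\le\alpha_2$. By \eqref{eq:posterior_dp}, both intensities dominate $s^{-1}e^{-(n+\alpha_2)s}\,\ddr s\otimes\sum_in_i\delta_{x_i^*}$. Lemma~\ref{lem:upper} applies with $\varepsilon=\alpha_2/(n+\alpha_2)$ and gives the upper bounds. If $\alpha_1<\alpha_2$, then \eqref{eq:laplace} with $\lambda=a=n+\alpha_1$ and $b=n+\alpha_2$ shows that the integral in \eqref{eq:split} is at least $(\alpha_2-\alpha_1)/(4n+2\alpha_1+2\alpha_2)$. If $\alpha_1=\alpha_2$, then by Kantorovich duality the other term in \eqref{eq:split} equals $\alpha_1\Wt(P_0^1,P_0^2)/(n+\alpha_1)$, and $\Wt(P_0^1,P_0^2)>0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sandwich}]
Since $C\le n+T$ and $\alpha\le T$, both \eqref{eq:posterior} and \eqref{eq:posterior_dp} dominate
\[
\tilde\nu^0=\frac{e^{-(n+T)s}}{s}\,\ddr s\otimes\sum_{i=1}^k(n_i-\sigma)\delta_{x_i^*},
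\qquad\text{with}\qquad
M_1(\tilde\nu^0)=\frac{n-\sigma k}{n+T}=1-\frac{T+\sigma k}{n+T}.
\]
Lemma~\ref{lem:upper} gives the two upper bounds.

For the lower bound, let $A=\X\setminus\{x_1^*,\dots,x_k^*\}$. As $P_0$ is non-atomic, $P_0(A)=1$. In the canonical decomposition of \eqref{eq:posterior}, the set $A$ thus has probability $T/C$, and the jump density on $A$ is $\rho_{\sigma,C}$. Keeping only the integral over $A$ in \eqref{eq:split} and using Lemma~\ref{lem:lower},
\[
\ad(\tilde\nu^{1*}\s,\nu^{2*}\s)\ge\frac TC\,\W_*(\rho_{\sigma,C},\rho_{0,n+\alpha})\ge\kappa_\sigma\frac{T}{n+T}.
\]
It remains to take expectations.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:latent}]
Let $t(u)=\alpha(1+u)^\sigma$, so that $T=t(U)$, and let
\[
g(u)=t(u)-\sigma k-\frac{n-1}{u}.
\]
The function $g$ increases strictly from $-\infty$ to $+\infty$ on $(0,+\infty)$. Call $u_0$ its zero, and define
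\begin{equation}
\label{eq:r}
r=\alpha(1+u_0)^\sigma=\sigma k+\frac{n-1}{u_0}.
\end{equation}
Then $g(u)=(t(u)-r)+(n-1)(1/u_0-1/u)$. Both summands have the sign of $u-u_0$, so $(t-r)^2\le(t-r)g$.

Differentiating \eqref{eq:density} gives $((1+u)f)'=-gf$, and clearly $(1+u)t'=\sigma t$. Integrating by parts,
\[
\E\big((T-r)^2\big)\le\int_0^{+\infty}(t-r)\,g\,f\,\ddr u=\int_0^{+\infty}t'\,(1+u)f\,\ddr u=\sigma\E(T).
\]
The integrals converge and the boundary terms vanish, because $f(u)=O(u^{n-1})$ at $0$ with $n\ge2$, and $f$ decays faster than any power at infinity. Thus $z=\E((T-r)^2)^{1/2}$ satisfies $z^2\le\E(T)\le r+z$, which forces $z\le1+\sqrt r$.

To bound $r$, note that $r\ge\sigma k$, and let $v=((n-1)/\alpha)^{1/(1+\sigma)}$, so that $q=\alpha v^\sigma=(n-1)/v$. If $u_0\ge v$, the two expressions in \eqref{eq:r} give $q\le r\le\sigma k+q$. If $u_0\le v$, they give $q\le r\le\alpha(1+v)^\sigma\le\alpha+q$.
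\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
All constants in this proof depend only on $\alpha$ and $\sigma$. Let $m=\max(n^{\sigma/(1+\sigma)},k)$, so that $1\le m\le n$ and the claimed rate is $m/n$. By Proposition~\ref{prop:sandwich}, it suffices to prove that
\[
\varepsilon\lesssim\frac mn\qquad\text{and}\qquad\E\Big(\frac{T}{n+T}\Big)\gtrsim\frac mn.
\]
For $n=1$ this holds because $\varepsilon\le1$ and $T\ge\alpha$. For $n\ge2$, Proposition~\ref{prop:latent} gives $r\asymp m$ and $\E(T)\le r+1+\sqrt r\lesssim m$. Hence $\varepsilon\le(\E(T)+\sigma k)/n\lesssim m/n$.

If $r\ge25$, then $1+\sqrt r\le r/4$, and Chebyshev's inequality gives $\mathbb P(T\ge r/2)\ge3/4$. If $r<25$, then $T\ge\alpha\ge\alpha r/25$ surely. So $\mathbb P(T\ge\theta m)\ge3/4$ for a constant $\theta>0$, and
\[
\E\Big(\frac{T}{n+T}\Big)\ge\frac34\,\frac{\theta m}{n+\theta m}\ge\frac{3\theta}{4(1+\theta)}\,\frac mn.\qedhere
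\]
\end{proof}

\begin{thebibliography}{99}

\bibitem[Arbel et~al.(2017)]{Arbel2017}
J.~Arbel, S.~Favaro, B.~Nipoti, and Y.~W. Teh.
\newblock Bayesian nonparametric inference for discovery probabilities: credible intervals and large sample asymptotics.
\newblock \emph{Statistica Sinica}, 27:839--858, 2017.

\bibitem[Blackwell and Dubins(1962)]{BlackwellDubins1962}
D.~Blackwell and L.~Dubins.
\newblock Merging of opinions with increasing information.
\newblock \emph{The Annals of Mathematical Statistics}, 33:882--886, 1962.

\bibitem[Catalano and Lavenant(2023)]{CL}
M.~Catalano and H.~Lavenant.
\newblock Merging rate of opinions via optimal transport on random measures.
\newblock arXiv:2305.06116, 2023. Results are numbered as in the revised version.

\bibitem[Decreusefond et~al.(2010)]{DJS2010}
L.~Decreusefond, A.~Joulin, and N.~Savy.
\newblock Upper bounds on Rubinstein distances on configuration spaces and applications.
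\newblock \emph{Communications on Stochastic Analysis}, 4:377--399, 2010.

\bibitem[Decreusefond et~al.(2016)]{DST2016}
L.~Decreusefond, M.~Schulte, and C.~Th\"ale.
\newblock Functional Poisson approximation in Kantorovich--Rubinstein distance with applications to U-statistics and stochastic geometry.
\newblock \emph{The Annals of Probability}, 44:2147--2197, 2016.

\bibitem[Diaconis and Zabell(1991)]{DiaconisZabell1991}
P.~Diaconis and S.~Zabell.
\newblock Closed form summation for classical distributions: variations on a theme of de Moivre.
\newblock \emph{Statistical Science}, 6:284--302, 1991.

\bibitem[Durmus and Moulines(2019)]{DurmusMoulines2019}
A.~Durmus and E.~Moulines.
\newblock High-dimensional Bayesian inference via the unadjusted Langevin algorithm.
\newblock \emph{Bernoulli}, 25:2854--2882, 2019.

\bibitem[Ferguson(1973)]{Ferguson1973}
T.~S. Ferguson.
\newblock A Bayesian analysis of some nonparametric problems.
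\newblock \emph{The Annals of Statistics}, 1:209--230, 1973.

\bibitem[James et~al.(2009)]{James2009}
L.~F. James, A.~Lijoi, and I.~Pr\"unster.
\newblock Posterior analysis for normalized random measures with independent increments.
\newblock \emph{Scandinavian Journal of Statistics}, 36:76--97, 2009.

\bibitem[Kingman(1993)]{Kingman1993}
J.~F.~C. Kingman.
\newblock \emph{Poisson Processes}.
\newblock Oxford University Press, 1993.

\bibitem[Lijoi et~al.(2007)]{Lijoi2007}
A.~Lijoi, R.~H. Mena, and I.~Pr\"unster.
\newblock Controlling the reinforcement in Bayesian non-parametric mixture models.
\newblock \emph{Journal of the Royal Statistical Society, Series B}, 69:715--740, 2007.

\bibitem[Regazzini et~al.(2003)]{Regazzini2003}
E.~Regazzini, A.~Lijoi, and I.~Pr\"unster.
\newblock Distributional results for means of normalized random measures with independent increments.
\newblock \emph{The Annals of Statistics}, 31:560--585, 2003.

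\bibitem[Zhang and Hu(2022)]{ZhangHu2022}
J.~Zhang and Y.~Hu.
\newblock Large sample asymptotic analysis for normalized random measures with independent increments.
\newblock arXiv:2207.03032, 2022.

\end{thebibliography}

\end{document}
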